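\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Db}{{\mathbf D}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\pF}{\mathfrak p}
\newcommand{\db}{\bar\partial}
\newcommand{\e}{\epsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\spec}{spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Zero modes and the gap of the Pauli operator]
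{Criteria for infiniteness of zero modes and for the spectral gap
of the Pauli operator with sign-changing magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-dimensional Pauli operator whose magnetic field is a
signed measure, both parts of which may have infinite flux. Assuming only
that the positive part does not concentrate, we find the number of
spin-down zero modes to within one, and we give necessary and sufficient
conditions for this number to be infinite and for zero to be an isolated
spin-down eigenvalue. These criteria replace the sufficient conditions of
Rozenblum and Shirokov. Without the non-concentration assumption, a
spectral gap forces infinitely many zero modes, and its width is at most
twice the mean field. Among periodic fields with a given nonzero mean, only
the constant one attains this bound.
\end{abstract}

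\maketitle
\tableofcontents

\section{Introduction}

By the theorem of Aharonov and Casher \cite{AC}, the total flux of a
compactly supported magnetic field determines the number of zero modes of
the planar Pauli operator. Erd\H{o}s and Vougalter \cite{EV} extended the
formula to measures of finite total variation and showed that it fails for
a conditionally convergent flux. Shigekawa \cite{Sh} found infinitely many
zero modes for regular fields which are positive and not too small at
infinity. Rozenblum and Shirokov \cite[Theorems 3.1, 3.2]{RS} proved the
same for every non-negative measure with infinite flux, its point fluxes
being reduced below $2\pi$. Borichev, Le and Youssfi \cite{BLY} then
computed the dimension of the corresponding space of entire functions for
all subharmonic weights.

For a field $\mu=\mu_+-\mu_-$ with two infinite parts, the main theorem of
\cite{RS} (Theorem 3.11 there) makes two local assumptions. The mass of
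$\mu_+$ in small disks must stay uniformly below $2\pi$, and the local
logarithmic potentials of $\mu_-$ must be bounded. Let $A(z)$ be the flux
through the disk of a fixed radius centered at $z$. The theorem gives
infinitely many zero modes if $A\ge0$ near infinity and $\int A=\infty$, and
a gap above zero if $A\ge A_0>0$ near infinity. The first condition is not
necessary. For instance, a field which is a negative constant in a sector
and a positive constant outside has infinitely many zero modes if the
sector is narrow and the negative value is small, and may have none if the
sector is close to a half-plane \cite{RS2}. The description of the
non-subharmonic weights giving a finite dimension is posed as an open
question in \cite[Sect.~2]{BLY}. As for the gap, it is known to exist for
non-negative doubling measures with $A\ge A_0$, by the work of Christ
\cite{Ch}, and almost periodic fields are studied in \cite{BER}.

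In this paper both parts of the theorem of Rozenblum and Shirokov are turned
into necessary and sufficient conditions. We keep their assumption on
$\mu_+$ and drop the one on $\mu_-$. Sect.~2 contains the definition of the
operator and its relation to the $\db$-equation.

In Sect.~3 we introduce the \emph{effective flux} $\Phi(\mu)$, obtained by
summing the field with cut-off functions that are subharmonic outside the
unit disk. Every field has at least $\Phi(\mu)-1$ spin-down zero modes.
Under the above assumption on $\mu_+$, their number differs by at most one
from the positive part of the effective flux of the averaged field, and this
error cannot be reduced. In particular, one quantity is infinite exactly
when the other is. The last statement holds also for polynomially growing
$\mu_+$, which answers the question of \cite{BLY} for all $C^2$ weights with
Laplacian bounded from above by a polynomial.

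Sect.~4 deals with the gap. With no local assumptions, we show that a gap of
width $g$ forces infinitely many zero modes and satisfies
\[
 g\le 2\limsup_{t\to\infty}\frac{|\mu(\{|z|<t\})|}{\pi t^2},
\]
which is an equality for the constant field. Under the assumption on
$\mu_+$ we then prove that the condition $A\ge A_0$ is necessary, and we
find the exact local condition which must be added to make it sufficient.
That condition admits Aharonov--Bohm solenoids of both signs. In Sect.~5 we
show that the constant field is the only periodic field with the largest
gap, and we find the critical angle in the sector problem of \cite{RS2}.

Several ideas are taken from earlier work. The duality between subharmonic
minorants and Jensen measures goes back to Edwards \cite{Ed}. Khabibullin
and his coauthors \cite{Kh,KTK} used it to decide whether a weighted class
of entire functions is nontrivial, up to a change of the weight.
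Proposition~\ref{dual} is a version of their argument, normalized at
infinity so that it counts dimensions. The passage from a minorant to
entire functions is the H\"ormander--Bombieri--Skoda construction, applied
as in \cite[Sect.~3]{BLY}. The comparison of a potential with its average
comes from \cite{RS}. The constant $2$ above agrees with the bound for the
gap of a Chern insulator, derived from optical sum rules by Onishi and Fu
\cite{OF}. Our proof is different: it rests on a pointwise estimate for the
Bergman metric and needs neither periodicity nor regularity. The two
criteria do need a restriction on $\mu_+$, and we do not obtain them for
completely arbitrary measures.

\section{The operator and its potential}

We identify $\R^2$ with $\C$ and write $dx$ for the Lebesgue measure,
$\Db(a,t)$ for an open disk and $\jb z=(1+|z|^2)^{1/2}$. We fix a radial
function $\eta\ge0$ in $C_0^\infty(\Db(0,1))$ with $\eta(0)>0$ and integral
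one, and set $\eta_\delta=\delta^{-2}\eta(\cdot/\delta)$. Subharmonic
functions are not identically $-\infty$.

A \emph{field} is a real measure $\mu=\mu_+-\mu_-$ of locally finite
variation such that $|\mu(\{z\})|<2\pi$ for all $z$. The restriction on
atoms is the usual gauge normalization. A \emph{potential} is a real
solution $\Psi\in L_{1,\loc}$ of $\Delta\Psi=\mu$. Following \cite{EV,RS},
we define $\Pc=\Pc_+\oplus\Pc_-$ by the forms
\[
 \pF_+[\psi]=4\int|\db(e^{-\Psi}\psi)|^2e^{2\Psi}dx,\qquad
 \pF_-[\psi]=4\int|\partial(e^{\Psi}\psi)|^2e^{-2\Psi}dx.
\]
Their domains consist of all $\psi\in L_2$ for which the distributional
derivative is a function and the integral is finite. Atoms in $[-\pi,\pi)$
give the operator $\Pc_{EV}$ of \cite[Sect.~2]{RS}, and atoms in $(0,2\pi)$
give the spin-down component of the operator $\Pc_{\max}$ considered there.

For a compactly supported measure $\nu$ put
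\[
 U^\nu(z)=\frac1{2\pi}\int\ln|z-w|\,d\nu(w),\qquad
 U^\nu_t(a)=\frac1{2\pi}\int\ln\max(|a-w|,t)\,d\nu(w).
\]
The following estimate is standard.

\begin{lemma}\label{local}
Let $\nu\ge0$ and $\nu(\C)\le M$. Then $U^\nu\le U^\nu_t(a)+C(M)$ in
$\Db(a,t)$. If $\nu(\Db(a,2t))\le2\pi\theta$ with $\theta<1$, then
\[
 \int_{\Db(a,t)}e^{-2U^\nu}dx\le C(M,\theta)\,t^2e^{-2U^\nu_t(a)}.
\]
\end{lemma}

\begin{proof}
For $z\in\Db(a,t)$ the ratio $|z-w|/\max(|a-w|,t)$ is at most $2$. It is at
least $1/2$ if $w\notin\Db(a,2t)$, and at least $|z-w|/(3t)$ otherwise. This
gives the first claim, and also the second one if $m=\nu(\Db(a,2t))$ is
zero. If $m>0$, Jensen's inequality yields
\[
 e^{2U^\nu_t(a)-2U^\nu(z)}\le\frac Cm\int_{\Db(a,2t)}
 \Big(\frac{3t}{|z-w|}\Big)^{2\theta}d\nu(w),
\]
and it remains to integrate in $z$.
\end{proof}

Each point has a neighborhood where both $\mu_\pm$ have mass less than
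$2\pi$. Hence $e^{\pm2\Psi}\in L_{1,\loc}$ and, locally uniformly in $a$,
\begin{equation}\label{A2}
 \int_{\Db(a,t)}e^{2\Psi}dx\int_{\Db(a,t)}e^{-2\Psi}dx\le Ct^4,\qquad t\le1.
\end{equation}
For a real function $F$, let $\Lc_F=L_2(e^{-2F}dx)$, with norm
$\|\cdot\|_F$, and let $\Hc_F$ be the space of entire functions in $\Lc_F$.
Since $\Lc_\Psi$ embeds continuously in $L_{1,\loc}$, the space $\Hc_\Psi$
is closed and has a reproducing kernel $K(z,w)$, and the operator $T=2\db$
with maximal domain in $\Lc_\Psi$ is closed.

As in \cite{EV}, $C_0^\infty$ is a core for $T$. Indeed, a cut-off reduces
the matter to functions with support in a fixed compact set. On these, the
convolutions with $\eta_\delta$ are uniformly bounded in $\Lc_\Psi$, by
\eqref{A2} and the Cauchy--Schwarz inequality, so they converge strongly to
the identity. It follows that $T^*h=-2e^{2\Psi}\partial(e^{-2\Psi}h)$, with
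maximal domain. The antiunitary map $f\mapsto e^{-\Psi}\bar f$ therefore
carries $T^*T$ to $\Pc_-$ and $TT^*$ to $\Pc_+$. In particular, the nonzero
spectra of $\Pc_\pm$ coincide. We set
\[
 N(\mu)=\dim\Ker\Pc_-=\dim\Hc_\Psi,\quad
 \lambda(\mu)=\inf\spec\Pc_+,\quad
 g(\mu)=\inf(\spec\Pc\setminus\{0\}).
\]
These numbers do not depend on the choice of $\Psi$. Changing the sign of
$\mu$ interchanges the two spins. If $f\in\Hc_\Psi$ and $h\in\Hc_{-\Psi}$,
then $fh$ is entire and integrable, so $fh=0$. Thus one of the operators
$\Pc_\pm$ has trivial kernel, and
\begin{equation}\label{gap}
 g(\mu)=\max(\lambda(\mu),\lambda(-\mu)).
\end{equation}

\begin{lemma}\label{solve}
Let $\lambda>0$. The inequality $\lambda(\mu)\ge\lambda$ holds if and only
if for each $v\in\Lc_\Psi$ the equation $\db y=v$ has a solution with
$\|y\|_\Psi\le2\lambda^{-1/2}\|v\|_\Psi$. In this case, if $\ell$ is smooth
and real and $|\nabla\ell|\le\sqrt\lambda/2$, then for each
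$v\in\Lc_{\Psi-\ell}$ there is a solution with
$\|y\|_{\Psi-\ell}\le4\lambda^{-1/2}\|v\|_{\Psi-\ell}$.
\end{lemma}

\begin{proof}
If $TT^*\ge\lambda$, take $y=2T^*(TT^*)^{-1}v$. Conversely, for $v$ in the
domain of $T^*$ we have
$2\|v\|^2=(y,T^*v)\le2\lambda^{-1/2}\|v\|\,\|T^*v\|$. The last claim is the
Combes--Thomas argument \cite{CT}. Replacing $\Psi$ by $\Psi-\ell$ adds to
the operator $2e^\Psi\db e^{-\Psi}$ in $L_2$ the multiplication by
$2\db\ell$, of norm at most $\sqrt\lambda/2$. Hence
$\lambda(\mu-\Delta\ell)\ge\lambda/4$.
\end{proof}

We also use H\"ormander's theorem \cite[Theorem 2.2.1$'$]{H1} in the
following form. Let $F=u+F_0$, where $u$ is subharmonic in $\C$ and $F_0$ is
smooth with $\Delta F_0>0$. Then $\db y=v$ has a solution with
\begin{equation}\label{Hor}
 \int|y|^2e^{-2F}dx\le2\int|v|^2e^{-2F}(\Delta F_0)^{-1}dx
\end{equation}
whenever the right-hand side is finite.

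\section{Zero modes and the effective flux}

We call $(v_n)\subset C_0^\infty(\C)$ a \emph{cut-off sequence} if
$0\le v_n\le1$, $\Delta v_n\ge0$ for $|z|>1$, and $v_n\to1$ in $C^2$ on
every compact set. Such sequences are constructed in the proof of
Proposition~\ref{dual}; the model is the smoothed and normalized Green
function of a large domain of arbitrary shape. For real $F\in L_{1,\loc}$
put
\[
 \Phi[F]=\inf_{(v_n)}\liminf_{n\to\infty}\frac1{2\pi}\int F\Delta v_n\,dx
 \in[-\infty,+\infty].
\]
The \emph{effective flux} of a field is
\[
 \Phi(\mu)=\Phi[\Psi]=\inf_{(v_n)}\liminf_{n\to\infty}
 \frac1{2\pi}\int v_n\,d\mu .
\]
We note three properties.
\begin{itemize}
\item[(P1)] If $\Delta F$ is a measure with finite negative part, then
$2\pi\Phi[F]$ is its total mass, finite or infinite.
\item[(P2)] $\Phi[F+a\ln\jb z+h]=\Phi[F]+a$ for real $a$ and harmonic $h$.
\item[(P3)] If $F_1\le F_2$ a.e.\ outside a disk, then
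$\Phi[F_1]\le\Phi[F_2]$.
\end{itemize}
The first two follow from dominated convergence and Fatou's lemma. The third
holds because $\Delta v_n\to0$ uniformly in any disk, while $\Delta v_n\ge0$
for $|z|>1$.

\begin{theorem}\label{lower}
For every field, $N(\mu)\ge\Phi(\mu)-1$. More generally,
$\dim\Hc_F\ge\Phi[F]-1$ whenever $F$ and $e^{-2F}$ are locally integrable.
\end{theorem}

By (P1), this contains Theorem 3.1 and Corollary 3.4 of \cite{RS}, as well
as the lower bound in \cite{BLY}. We deduce it from a dual description of
the effective flux.

\begin{proposition}\label{dual}
$\Phi[F]$ is the supremum of those $a\in\R$ for which there is a subharmonic
function $u$ in $\C$ such that $u+a\ln\jb z\le F$ a.e.\ outside some disk.
\end{proposition}

\begin{proof}
If $u$ exists, then $\Phi[F]\ge a$ by (P1)--(P3). For the converse it
suffices, by (P2), to assume that $\Phi[F]>0$ and to find a subharmonic $u$
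with $u\le F$ near infinity.

Let $\mathcal S$ be the cone of continuous subharmonic functions in $\C$. A
\emph{Jensen measure} is a compactly supported probability measure $\sigma$
such that $s(0)\le\int s\,d\sigma$ for all $s\in\mathcal S$. Its potential
$p(w)=\int\ln|z-w|\,d\sigma(z)$ satisfies $p(w)\ge\ln|w|$. Equality holds
for large $|w|$, since $\int z^k\,d\sigma=0$ for $k\ge1$. Let $\sigma$ be
supported in $\{|z|\ge R\}$, let $0<\delta\le1$, and put
\[
 W=p*\eta_\delta-\ln|\cdot|*\eta,\qquad
 \Delta W=2\pi(\sigma*\eta_\delta-\eta).
\]
Then $W\in C_0^\infty$, and $W$ is non-negative and subharmonic for $|w|>1$.
For $|w|<R-1$,
\[
 W(w)=\gamma+\int\ln|1-w/z|\,d\sigma(z)-(\ln|\cdot|*\eta)(w),\qquad
 \gamma=\int\ln|z|\,d\sigma\ge\ln R.
\]
So on each fixed disk $W-\gamma$ is bounded in $C^2$, uniformly in $\sigma$,
$\delta$ and large $R$. The maximum of $W$ is attained in the closed unit
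disk. Therefore any sequence of functions $W/\max W$ with $R\to\infty$ is,
from some term on, a cut-off sequence. Since $\Phi[F]>0$, there is an $R$
such that $\int F\Delta W\,dx\ge0$ for all corresponding $W$. That is,
\begin{equation}\label{jensen}
 \int F*\eta_\delta\,d\sigma\ge c:=\int F\eta\,dx
\end{equation}
for all $\delta\le1$ and all Jensen measures supported in $\{|z|\ge R\}$.

For $n>R$, $X=\{R\le|z|\le n\}$ and real $\phi\in C(X)$ set
\[
 q(\phi)=\sup\{s(0):\ s\in\mathcal S,\ s\le\phi\text{ on }X\}.
\]
This functional is superadditive and positively homogeneous, and
$\min\phi\le q(\phi)\le\max\phi$ by the maximum principle. The Hahn--Banach
theorem gives a linear functional $\sigma\ge q$ which equals $q$ at
$F*\eta_{1/n}$. Since $\sigma(\phi)\ge\min\phi$, it is a probability measure
on $X$. Since $\sigma(s)\ge q(s)\ge s(0)$ for $s\in\mathcal S$, it is a
Jensen measure. By \eqref{jensen} we find $s_n\in\mathcal S$ with
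$s_n(0)\ge c-1$ and $s_n\le F*\eta_{1/n}$ on $X$.

For $R+1<t<n-1$ the mean value inequality gives
$s_n\le\int_{\Db(0,t+2)}|F|\,dx$ on the circle $|z|=t$, and hence inside it.
So the $s_n$ are locally uniformly bounded from above and do not tend to
$-\infty$. Such a sequence has a subsequence converging in $L_{1,\loc}$ to a
subharmonic function $u$ \cite[Theorem 4.1.9]{H2}. In the limit, $u\le F$
a.e.\ for $|z|>R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $1<a<\Phi[F]$ and $0<\e<a-1$, and take $u$ from Proposition~\ref{dual}.
If $z_0$ is not an atom of $\Delta u$, then $e^{-2u}$ is integrable in a
disk centered at $z_0$, by Lemma~\ref{local}. Take $\zeta\in C_0^\infty$
supported in this disk and equal to $1$ near $z_0$. By \eqref{Hor} with
$F_0=\e\ln\jb z$, the equation $\db y=\db\zeta/(z-z_0)$ has a solution
$y\in\Lc_{u+F_0}$. The function $f=\zeta-(z-z_0)y$ is entire, $f(z_0)=1$,
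and $\int|f|^2e^{-2u}\jb z^{-2-2\e}dx<\infty$. Since
$e^{-2F}\in L_{1,\loc}$, we get $z^mf\in\Hc_F$ for all integers
$0\le m\le a-1-\e$. Hence $\dim\Hc_F>a-1-\e$.
\end{proof}

To obtain a two-sided estimate we average the field and restrict the
concentration of its positive part. Fix $\kappa\ge0$.

\begin{condition}\label{cond}
There are $r_0\in(0,1]$ and $\theta\in(0,1)$ such that
\[
 \mu_+\big(\Db(z,r_0\jb z^{1-\kappa})\big)\le2\pi\theta
 \quad\text{for all }z\in\C.
\]
\end{condition}

For $\kappa=1$ this is Condition 3.5 of \cite{RS}. If
$\mu\le C\jb z^mdx$, $m\ge0$, it holds with $\kappa=1+m/2$. If $\mu_+$ is
finite, it holds with $\kappa=0$.

Take any $R>0$, with $R\le1/4$ if $\kappa=0$, and put
$r(z)=R\jb z^{1-\kappa}$. Let $\Mc_r\Psi(z)$ be the mean value of $\Psi$
over $\Db(z,r(z))$. This function is continuous, and
$\Phi_r(\mu)=\Phi[\Mc_r\Psi]$ does not depend on the choice of $\Psi$.

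\begin{theorem}\label{count}
Under Condition \ref{cond},
\begin{equation}\label{ACf}
 \Phi_r(\mu)-1\le N(\mu)\le\max(0,\Phi_r(\mu)+\kappa).
\end{equation}
In particular, $N(\mu)=\infty$ if and only if $\Phi_r(\mu)=+\infty$. The
upper bound holds for every field.
\end{theorem}

\begin{proof}
For $f\in\Hc_\Psi$ with $\|f\|_\Psi=1$, the subharmonicity of $\ln|f|$ and
the concavity of the logarithm give
\begin{equation}\label{point}
 \ln|f|\le\Mc_r\Psi+\tfrac12\ln\Mc_r(|f|^2e^{-2\Psi})\le\Mc_r\Psi-\ln r.
\end{equation}
If $N(\mu)\ge n\ge1$, we can choose $f$ with at least $n-1$ zeros. Then
(P1)--(P3) yield $n-1\le\Phi[\ln|f|]\le\Phi_r(\mu)+\kappa-1$. This is the
upper bound.

For the lower bound it suffices, by Theorem~\ref{lower}, to show that
$\Hc_{\Mc_r\Psi}\subset\Hc_\Psi$. Let $|a|$ be so large that
$t=r(a)\le\jb a/4$. The constants below do not depend on $a$. In $\Db(a,3t)$
the function $\jb z$ is comparable with $\jb a$, so the restriction $\nu$ of
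$\mu_+$ to this disk has bounded mass. Fix $\delta\in(0,1/2)$, independent
of $a$, such that $\nu(\Db(a,2\delta t))\le2\pi\theta$ and $t/2\le r\le2t$
in $\Db(a,2\delta t)$. Put $U=U^\nu-U^\nu_{\delta t}(a)$. Since
$U^\nu_{3t}(a)-U^\nu_{\delta t}(a)\le C$, Lemma~\ref{local} gives
\[
 U\le C\ \text{ in }\Db(a,3t),\qquad
 \int_{\Db(a,\delta t)}e^{-2U}dx\le Ct^2.
\]
The function $S=\Psi-U$ is superharmonic in $\Db(a,3t)$, whatever $\mu_-$
may be. Therefore $\Mc_r\Psi\le S+C$ in $\Db(a,2\delta t)$, and
$|f|^2e^{-2S}$ is subharmonic for each entire $f\not\equiv0$. It follows
that
\begin{align*}
 \int_{\Db(a,\delta t)}|f|^2e^{-2\Psi}dx
 &\le Ct^2\sup_{\Db(a,\delta t)}|f|^2e^{-2S}\\
 &\le C\int_{\Db(a,2\delta t)}|f|^2e^{-2S}dx
 \le C\int_{\Db(a,2\delta t)}|f|^2e^{-2\Mc_r\Psi}dx.
\end{align*}
Take a maximal disjoint family of disks $\Db(a,\delta r(a)/5)$ with large
$|a|$. The disks $\Db(a,\delta r(a))$ then cover a neighborhood of infinity,
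and their doubles have bounded overlap. Summing the estimates and using
$e^{-2\Psi}\in L_{1,\loc}$, we obtain the inclusion.
\end{proof}

For $\kappa=1$ we have $\Delta\Mc_r\Psi=A/(\pi R^2)$, where
$A(z)=\mu(\Db(z,R))$. So the criterion takes the following form.

\begin{corollary}\label{inf}
Let Condition \ref{cond} hold with $\kappa=1$, and let $R>0$. Then $\Pc_-$
has infinitely many zero modes if and only if $\int v_nA\,dx\to+\infty$ for
every cut-off sequence $(v_n)$.
\end{corollary}

If $A\ge0$ near infinity and $\int A\,dx=\infty$, the criterion is satisfied
by (P1). Thus the first part of \cite[Theorem 3.11]{RS} is a special case,
and its assumption on $\mu_-$ is not needed.

The formula of \cite{EV} is another special case. For $|\mu|(\C)<\infty$
take $\kappa=0$ and $\Psi(z)=\frac1{2\pi}\int\ln(|z-w|/\jb w)\,d\mu(w)$. The
mean of the integrand over $\Db(z,r(z))$ is $\ln^+(\jb z/\jb w)+O(1)$. Hence
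$\Mc_r\Psi/\ln\jb z\to\mu(\C)/2\pi$ at infinity, and \eqref{ACf} holds with
$\Phi_r(\mu)=\mu(\C)/2\pi$.

\section{The spectral gap. Estimates of the Bergman kernel}

In view of \eqref{gap}, it is enough to study $\lambda(\mu)$. We begin with
the consequences of a gap for an arbitrary field. Below, $\Mc_1$ denotes the
mean over disks of radius $1$.

\begin{theorem}\label{curv}
Let $\mu$ be any field with $\lambda=\lambda(\mu)>0$. Then $N(\mu)=\infty$,
$K(w,w)>0$ for all $w$, and
\begin{equation}\label{var}
 \int|z-w|^2|K(z,w)|^2e^{-2\Psi(z)}dx\le\frac4\lambda K(w,w).
\end{equation}
The function $\Theta(z)=\frac12\ln K(z,z)$ satisfies
$\Delta\Theta\ge\lambda/2$ everywhere, and
\begin{equation}\label{mean}
 \lambda\le2\limsup_{t\to\infty}\frac{\mu(\Db(0,t))}{\pi t^2}.
\end{equation}
\end{theorem}

For a constant field $b>0$ one has $\lambda=2b$, and \eqref{var},
\eqref{mean} and the bound for $\Delta\Theta$ are equalities.

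\begin{proof}
Put $\ell=\sqrt\lambda\jb z/8$. Fix $w$ and a function $\zeta\in C_0^\infty$
equal to $1$ near $w$. By Lemma~\ref{solve}, the equation
$\db y=\db\zeta/(z-w)$ has a solution in $\Lc_{\Psi-\ell}$. The entire
function $\zeta-(z-w)y$ equals $1$ at $w$, and its product with any
polynomial lies in $\Hc_\Psi$. So $K(w,w)>0$ and $N(\mu)=\infty$.

Let $k=K(\cdot,w)$, and let $y_0\in\Lc_\Psi$ be the solution of $\db y_0=k$
which is orthogonal to $\Hc_\Psi$. It has the least norm, so
$\|y_0\|^2_\Psi\le4\lambda^{-1}K(w,w)$. Thus \eqref{var} will follow once we
show that the entire function
\[
 E=y_0-(\bar z-\bar w)k\in\Hc_{\Psi+\ell}
\]
is zero. If $f\in\Hc_{\Psi-\ell}$, then $f$ and $(z-w)f$ belong to
$\Hc_\Psi$, and
\begin{equation}\label{orth}
 \int f\bar Ee^{-2\Psi}dx=(f,y_0)_\Psi-((z-w)f,k)_\Psi=0.
\end{equation}
The function $\db(e^{-2\ell}E)=-2e^{-2\ell}E\,\db\ell$ has norm at most
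$\frac18\sqrt\lambda\|E\|_{\Psi+\ell}$ in $\Lc_{\Psi-\ell}$. By
Lemma~\ref{solve} it equals $\db y_1$ for some $y_1$ with
$\|y_1\|_{\Psi-\ell}\le\frac12\|E\|_{\Psi+\ell}$. Taking $f=e^{-2\ell}E-y_1$
in \eqref{orth}, we get
\[
 \|E\|^2_{\Psi+\ell}=\int y_1\bar Ee^{-2\Psi}dx
 \le\tfrac12\|E\|^2_{\Psi+\ell}.
\]
Hence $E=0$, and \eqref{var} is proved.

The functions $k$ and $(z-w)k$ are now orthogonal elements of $\Hc_\Psi$.
Bessel's inequality and \eqref{var} give
\[
 K(z,z)\ge\frac{|k(z)|^2}{\|k\|_\Psi^2}
 \Big(1+\frac\lambda4|z-w|^2\Big),
\]
with equality at $z=w$. Near $w$ both sides are smooth and positive, and
$\ln|k|$ is harmonic. Comparing the Laplacians of the logarithms at $w$, we
obtain $2\Delta\Theta(w)\ge\lambda$.

Finally, taking the supremum over $f$ in \eqref{point} with $r\equiv1$, we
find
\begin{equation}\label{Theta}
 \Theta\le\Mc_1\Psi .
\end{equation}
So the mean $m(t)$ of $\Mc_1\Psi$ over the circle $|z|=t$ is at least
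$\Theta(0)+\lambda t^2/8$. On the other hand, by Green's formula,
\[
 2\pi t\,m'(t)=\int\frac{|\Db(w,1)\cap\Db(0,t)|}{\pi}\,d\mu(w).
\]
For $t>1$ the integrand is a continuous function of $|w|$ which decreases
from $1$ to $0$ on $[t-1,t+1]$. The integral is therefore an average of the
numbers $\mu(\Db(0,s))$, $|s-t|\le1$. If $b>0$ and
$\mu(\Db(0,s))\le\pi bs^2$ for large $s$, it follows that
$m(t)\le bt^2/4+O(t)$. Hence $\lambda\le2b$, which proves \eqref{mean}.
\end{proof}

Note that zero is an isolated point of $\spec\Pc_-$ if and only if
$\lambda(\mu)>0$. Indeed, an isolated point is an eigenvalue, so that
$\Ker\Pc_+=\{0\}$ and $\lambda(\mu)=g(\mu)>0$. The converse follows from
Theorem~\ref{curv}.

For the rest of the section \emph{Condition \ref{cond} is assumed with
$\kappa=1$}. The criterion for the gap involves two more conditions.

\begin{condition}\label{flux}
There are $R,A_0>0$ such that $\mu(\Db(z,R))\ge A_0$ for all sufficiently
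large $|z|$.
\end{condition}

\begin{condition}\label{expint}
$\displaystyle\sup_{a\in\C}\int_{\Db(a,1)}
\exp\Big(\frac1\pi\int_{\Db(z,1)}\ln|z-w|\,d\mu(w)\Big)dx<\infty.$
\end{condition}

We first prepare the local estimates. Suppose that
\begin{equation}\label{tb}
 \sup_z|\mu|(\Db(z,1))<\infty.
\end{equation}
Fix $L\ge6$. For $a\in\C$ let $\nu=\nu_+-\nu_-$ be the restriction of $\mu$
to $\Db(a,L)$, and put $V_a=U^\nu$. In this disk $\Psi=V_a+\Re G_a$ with a
holomorphic function $G_a$. Let $\chi$ be a bounded radial probability
density vanishing outside $\Db(0,L-5)$. Then, uniformly in $a$,
\begin{equation}\label{rep}
 |\Psi*\chi-\Re G_a|=|V_a*\chi|\le C\ \text{ in }\Db(a,5),\qquad
 \int_{\Db(a,5)}e^{-2V_a}dx\le C.
\end{equation}
The second estimate follows from Lemma~\ref{local} with $t=r_0/2$. In
$\Db(a,5)$ the exponent in Condition~\ref{expint} differs from $2V_a$ by a
uniformly bounded function. So, under \eqref{tb}, that condition is
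equivalent to
\begin{equation}\label{exp2}
 \sup_a\int_{\Db(a,s)}e^{2V_a}dx<\infty,
\end{equation}
where one may take either $s=1$ or $s=5$.

\begin{proposition}\label{cauchy}
Under \eqref{tb} and Condition \ref{expint}, the integral operator with
kernel $e^{-V_a(z)}|z-w|^{-1}e^{V_a(w)}$ is bounded in $L_2(\Db(a,3))$,
uniformly in $a$.
\end{proposition}

\begin{proof}
We claim that for $D=\Db(c,t)$, $c\in\Db(a,3)$, $t\le r_0/2$,
\begin{equation}\label{frac}
 t^{-2}\int_De^{2V_a}dx\int_De^{-2V_a}dx\le Ct^{1-\theta}.
\end{equation}
Lemma~\ref{local}, applied to $\nu_\pm$, gives
$\int_De^{-2V_a}dx\le Ct^2e^{-2U^\nu_t(c)}$. If
$\nu_-(\Db(c,2t))\le\pi(1+\theta)$, it also gives
$\int_De^{2V_a}dx\le Ct^2e^{2U^\nu_t(c)}$, and \eqref{frac} follows.
Otherwise $\nu(\Db(c,s))\le-\pi(1-\theta)$ for $2t\le s\le r_0$, so that
\[
 U^\nu_t(c)=U^\nu_{r_0}(c)-\int_t^{r_0}\frac{\nu(\Db(c,s))}{2\pi s}\,ds
 \ge\frac{1-\theta}2\ln\frac1t-C.
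\]
Then $\int_De^{-2V_a}dx\le Ct^{3-\theta}$, and \eqref{frac} follows from
\eqref{exp2}.

With $t_n=2^{-n}r_0$ we have
\[
 |z-w|^{-1}\le C+C\sum_{n\ge1}t_n^{-1}\one_{\{|z-w|<t_n/2\}}.
\]
The constant term produces an operator of rank one, bounded by \eqref{rep}
and \eqref{exp2}. For the $n$-th term, cover $\Db(a,3)$ by disks
$\Db(c_j,t_n/2)$, $c_j\in\Db(a,3)$, whose doubles $D_j$ have bounded
overlap. The indicator is at most $\sum_j\one_{D_j}(z)\one_{D_j}(w)$. By the
Cauchy--Schwarz inequality and \eqref{frac}, this term produces an operator
of norm at most $Ct_n^{(1-\theta)/2}$. These norms are summable.
\end{proof}

\begin{theorem}\label{main}
Let Condition \ref{cond} hold with $\kappa=1$. Then zero is an isolated
point of the spectrum of $\Pc_-$ if and only if Conditions \ref{flux} and
\ref{expint} hold. In this case
\begin{equation}\label{dens}
 \mu(\Db(z,t))\ge\tfrac12g(\mu)\,\pi t^2-Ct
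 \quad\text{for all }z\in\C,\ t\ge1.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Necessity.} Let $\lambda=\lambda(\mu)=g(\mu)>0$ and
$R=\max(1,4\lambda^{-1/2})$. Fix $w$; the constants will not depend on it.
By \eqref{var}, the probability density
$|K(z,w)|^2e^{-2\Psi(z)}/K(w,w)$ gives mass at least $3/4$ to $\Db(w,R)$.
This density does not exceed $K(z,z)e^{-2\Psi(z)}$, so
\begin{equation}\label{mass}
 \int_{\Db(w,R)}e^{2(\Theta-\Psi)}dx\ge\frac34.
\end{equation}
Let $U$ be the logarithmic potential of the restriction of $\mu_+$ to
$\Db(w,5R)$. In this disk $U\le C$, the integrals of $|U|$ and $e^{-2U}$ are
at most $C$, and $S=\Psi-U$ is superharmonic. Put $s=\Theta-S$. In
$\Db(w,4R)$ we have $\Delta s\ge\mu_-$ and, by \eqref{Theta}, $s\le C$.
Since $\Theta-\Psi=s-U$, inequality \eqref{mass} provides a point
$z_1\in\Db(w,R)$ with $s(z_1)\ge-C$. The mean value inequality in
$\Db(z_1,3R)$ now bounds the integral of $|s|$ over $\Db(w,2R)$. Testing
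$\Delta s\ge\mu_-$ against a fixed bump function centered at $w$, we obtain
\eqref{tb}. We also obtain
\[
 \sup_w\int_{\Db(w,1)}|\Theta-\Psi|\,dx<\infty.
\]
Take $\zeta=\one_{\Db(z,t)}*\eta$. Both $\Delta\zeta$ and
$\zeta-\one_{\Db(z,t)}$ are uniformly bounded and vanish outside the
$1$-neighborhood of $\partial\Db(z,t)$. Therefore
\[
 \mu(\Db(z,t))+Ct\ge\int\zeta\,d\mu
 =\int\zeta\Delta\Theta\,dx+\int(\Psi-\Theta)\Delta\zeta\,dx
 \ge\frac\lambda2\pi t^2-Ct.
\]
This proves \eqref{dens}, and with it Condition~\ref{flux}.

Since \eqref{tb} holds, we may use $V_a$ and $G_a$ with $L=6$. Fix an
integer $n\ge1$ such that $\mu_-(\Db(a,2))\le\pi n$ for all $a$. Divide
$\{1\le|z-a|<2\}$ into $n$ annuli of equal width. One of them has
$\mu_-$-mass at most $\pi$; let $X$ be its middle third. Lemma~\ref{local},
with $t=1/(7n)$ and $\theta=1/2$, gives $\int_Xe^{2V_a}dx\le C$. Take
$\zeta\in C_0^\infty(\Db(a,2))$ equal to $1$ in $\Db(a,1)$, with
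$|\nabla\zeta|\le Cn\one_X$. For $\psi=\zeta e^{\Psi-G_a}$ we get
\[
 \lambda\int_{\Db(a,1)}e^{2V_a}dx\le\pF_+[\psi]
 =4\int|\db\zeta|^2e^{2V_a}dx\le C.
\]
This is \eqref{exp2}, so Condition~\ref{expint} holds.

\emph{Sufficiency.} The function $\mu(\Db(z,R))$ is locally bounded, and it
is at least $A_0$ outside a compact set. Hence, for large $\tau$, the smooth
radial density $\chi=(\pi R^2)^{-1}\one_{\Db(0,R)}*\eta_\tau$ satisfies
$\mu*\chi\ge A_0/(2\pi R^2)$ everywhere. In particular
$\mu_-*\chi\le\mu_+*\chi\le C$, which implies \eqref{tb}. Put $F=\Psi*\chi$
and choose $L$ so large that \eqref{rep} applies.

By Lemma~\ref{solve}, we have to solve $\db y=v$ with
$\|y\|_\Psi\le C\|v\|_\Psi$. Let $Q_a$ be the unit squares centered at
$a\in\mathbb Z^2$, and let $v_a=v\one_{Q_a}$. In $\Db(a,3)$ the function
\[
 y_a=e^{G_a}\Big(\frac1{\pi z}*(e^{-G_a}v_a)\Big)
\]
solves $\db y_a=v_a$. Let $\zeta_a\in C_0^\infty(\Db(a,3))$ be translates of
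one function, with $\zeta_a=1$ in $\Db(a,2)$, and put $y'=\sum\zeta_ay_a$.
By Proposition~\ref{cauchy}, $\|y'\|_\Psi\le C\|v\|_\Psi$. Moreover,
$\db y'=v+h$, where $h=\sum y_a\db\zeta_a$ is smooth.

To remove the error $h$ we use the norm
\[
 [f]^2=\sum_a\sup_{Q_a}|f|^2e^{-2F}.
\]
Clearly $\|f\|_F\le[f]$, and $\|f\|_\Psi\le C[f]$ by \eqref{rep}. The
support of $\db\zeta_a$ lies at distance at least $1$ from $Q_a$. On this
support the Cauchy--Schwarz inequality, \eqref{rep} and \eqref{exp2} give
$|y_a|e^{-F}\le C\|v_a\|_\Psi$. Therefore $[h]\le C\|v\|_\Psi$. Since
$\Delta F$ is bounded from below by a positive constant, \eqref{Hor}
provides a solution of $\db y''=h$ with $\|y''\|_F\le C[h]$. The
Cauchy--Green formula for $\zeta_ae^{-G_a}y''$, together with \eqref{rep},
yields
\[
 \sup_{Q_a}|y''|e^{-F}\le C\|y''e^{-F}\|_{L_2(\Db(a,3))}
 +C\sup_{\Db(a,3)}|h|e^{-F}.
\]
Squaring and summing over $a$, we find $[y'']\le C[h]$. Thus $y=y'-y''$ is
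the required solution.
\end{proof}

By Lemma~\ref{local}, Condition~\ref{expint} holds automatically if $-\mu$
also satisfies Condition~\ref{cond} with $\kappa=1$. This is so under
Condition 3.6 of \cite{RS}, which implies $\mu_-(\Db(z,t))\le C/|\ln t|$ for
small $t$. Hence Theorem~\ref{main} contains the second part of
\cite[Theorem 3.11]{RS}. Applying it to $\mu$ and $-\mu$, we obtain a
criterion in terms of fluxes alone.

\begin{corollary}\label{both}
Let both $\mu$ and $-\mu$ satisfy Condition \ref{cond} with $\kappa=1$, as
every bounded field does. Then $g(\mu)>0$ if and only if, for some $R$,
either $\inf_z\mu(\Db(z,R))>0$ or $\sup_z\mu(\Db(z,R))<0$. Moreover,
\[
 g(\mu)\le2\liminf_{t\to\infty}\ \inf_z\frac{|\mu(\Db(z,t))|}{\pi t^2}.
\]
\end{corollary}

\section{Periodic fields, sector fields and other examples}

\begin{corollary}\label{per}
Let the field $\mu$ be periodic with respect to a lattice, with flux $b$ per
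unit area. If $b=0$, then $g(\mu)=0$. If $b\ne0$, then $0<g(\mu)\le2|b|$,
and $g(\mu)=2|b|$ only for $\mu=b\,dx$.
\end{corollary}

\begin{proof}
By compactness of the cell, Corollary~\ref{both} applies, and
$\mu(\Db(z,t))=\pi bt^2+O(t)$ uniformly in $z$. It remains to treat the case
of equality, say $\lambda(\mu)=2b>0$. The function
$\rho=K(z,z)e^{-2\Psi}$ does not change when a harmonic function is added to
$\Psi$, so it is periodic. Hence $\Delta\Theta=\mu+\frac12\Delta\ln\rho$ is
periodic with mean value $b$. By Theorem~\ref{curv}, $\Delta\Theta\ge b$,
and so $\Delta\Theta=b$. Changing $\Psi$ by a harmonic function, we achieve
$K(z,z)=e^{b|z|^2/2}$, and then $K(z,w)=e^{bz\bar w/2}$. The identity
$\|K(\cdot,w)\|_\Psi^2=K(w,w)$ becomes
\[
 \int e^{-b|z-w|^2/2}\rho(z)\,dx=1,\qquad w\in\C.
\]
The Fourier transform of the Gaussian has no zeros, so the periodic function
$\rho$ is constant. Therefore $\mu=\Delta\Theta=b\,dx$.
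\end{proof}

In the same way, Corollary~\ref{both} shows that a continuous almost
periodic field has a gap if and only if its mean value is nonzero. In
particular, the fields with zero mean and infinitely many zero modes
constructed in \cite{BER} have no gap.

Next we solve the sector problem of \cite{RS2}.

\begin{proposition}\label{sector}
Let $b>0$, $0<\alpha<2\pi$ and $\mu=B\,dx$, where $B=-b$ for
$|\arg z|<\alpha/2$ and $B=1$ elsewhere. Then $N(\mu)=\infty$ if
$\alpha\le\arcsin\frac1{1+b}$, and $N(\mu)=0$ otherwise.
\end{proposition}

\begin{proof}
Write $\varphi=\arg z$. In the first case there is
$\beta\in(\alpha/2,\pi/4]$ with $\sin2\beta=(1+b)\sin\alpha$. Then $B$ is
orthogonal to $\cos2\varphi$ and $\sin2\varphi$ on $[-\beta,\beta]$. So the
equation $h''+4h=B$ has an even solution on this interval with $h=h'=0$ at
both ends. For $\alpha/2\le|\varphi|\le\beta$ it equals
$\frac12\sin^2(\beta-|\varphi|)$. For $|\varphi|\le\alpha/2$ it equals
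$c\cos2\varphi-b/4$, where $c>0$ because $h(\alpha/2)>0$. Thus $h\ge0$.
Extend $h$ by zero. The function $\Psi-|z|^2h(\varphi)$ does not exceed
$\Psi$, and its Laplacian is the indicator of $\{|\varphi|>\beta\}$. By (P1)
and (P3), $\Phi(\mu)=\infty$, and Theorem~\ref{lower} applies.

In the second case, suppose that $f\in\Hc_\Psi$ and $\|f\|_\Psi=1$. Since
$B\le1$, we have $\Mc_1\Psi\le\Psi+1$. By \eqref{point}, the function
$\omega=\Psi+1-\ln|f|$ is non-negative, and $\Delta\omega\le B$. Put
$v_\e=\max(\Re z^{-2}-\e,0)$ for $|\varphi|<\pi/4$ and $v_\e=0$ elsewhere.
This function has bounded support and is subharmonic for $z\ne0$. Let
$\zeta\ge0$ be smooth, zero for $|z|<1/2$ and one for $|z|>1$. Then
$\Delta(\zeta v_\e)\ge-C\one_{\Db(0,1)}$, with $C$ independent of $\e$.
Pairing this inequality with $\omega*\eta_\delta$ and letting $\delta\to0$,
we see that $\int\zeta v_\e B\,dx$ is bounded from below uniformly in $\e$.
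But integration in polar coordinates gives, as $\e\to0$,
\[
 \int\zeta v_\e B\,dx=\frac12\ln\frac1\e
 \int_{-\pi/4}^{\pi/4}B\cos2\varphi\,d\varphi+O(1).
\]
The last integral equals $1-(1+b)\sin\min(\alpha,\pi/2)<0$, a contradiction.
\end{proof}

We finish with two examples concerning the sharpness of
Theorems~\ref{count} and~\ref{main}.

\begin{example}
For $\kappa=1$ and $r\equiv1$, both bounds in \eqref{ACf} are attained. The
lower one is attained by a smooth compactly supported field with flux
$2\pi n$, where $n$ is a positive integer. For the upper one, put
$z_n=e^{n^2}$ and
\[
 \Psi(z)=2\ln\jb z-\sum_{n\ge2}\Big(2-\frac1n\Big)
 \ln^+\frac{z_n}{2\max(|z-z_n|,1)}.
\]
Condition~\ref{cond} holds. The integral of $e^{-2\Psi}$ over
$\Db(z_n,z_n/2)$ is $O(e^{-2n})$, so $1\in\Hc_\Psi$. Suppose that
$\Phi_r(\mu)>a>0$, and take $u$ from Proposition~\ref{dual} for
$F=\Mc_1\Psi$. Then $u\le2\ln\jb z+C$. Hence, up to a constant,
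$u=\frac1{2\pi}\int\ln(|z-w|/\jb w)\,d\nu(w)$ with a finite measure
$\nu\ge0$. The mean of $u$ over $\Db(z_n,1)$ is therefore at least
$-C-\nu(\Db(z_n,z_n/2))\ln z_n=-o(\ln z_n)$. However,
$u\le(1/n-a)\ln z_n+C$ in this disk. So $\Phi_r(\mu)\le0$, and \eqref{ACf}
gives $N(\mu)=1$ and $\Phi_r(\mu)=0$.
\end{example}

\begin{example}
Condition~\ref{expint} cannot be omitted from Theorem~\ref{main}. Add to the
constant field $dx$ solenoids with fluxes $-2\pi(1-1/n)$ at the points
$2^n$, $n\ge2$. Conditions~\ref{cond} and~\ref{flux} hold, and
$N(\mu)=\infty$ by Corollary~\ref{inf}. The integral in
Condition~\ref{expint} at $a=2^n$ is of order $n$, so there is no gap. If
the fluxes of these solenoids are instead kept in $[-2\pi\theta,0]$ with
some $\theta<1$, the gap is present.
\end{example}

\end{document}
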